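\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cdb}{{\mathbb C}}
\DeclareMathOperator{\Tdb}{{\mathbb T}}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Bicontractive projections on operator algebras]{Contractive and bicontractive projections on operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the range of a real positive bicontractive projection $P$ on a semiprime approximately unital operator algebra is a Jordan subalgebra, and is a subalgebra if $P$ is completely contractive. This strengthens results of Blecher and Neal on the `bicontractive projection problem'. Without semiprimeness the range is closed under squares modulo an ideal with cube zero, and $\|b^2-P(b^2)\|\le \frac12\|b\|^2$ on the range; both statements are best possible. We also characterize algebraically, up to renorming, the unital completely bicontractive projections, and in finite dimensions the unital contractive and bicontractive ones. As a consequence, the range of a unital contractive projection may be an exceptional Jordan algebra in its Choi--Effros product.
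\end{abstract}

\maketitle

\section{Introduction}

A projection (idempotent linear map) $P$ on a Banach space is {\em bicontractive} if $P$ and $I-P$ are contractions. On a unital $C^*$-algebra, a unital bicontractive projection has a Jordan subalgebra as its range \cite{St,FR}. The range of any unital contractive projection on such an algebra is a Jordan $C^*$-algebra in a new product defined by $P$ \cite{CE,ES}.

Blecher and Neal \cite{BN1} took up these matters for nonselfadjoint operator algebras $A$, with real positivity in the role of positivity. They found that the range of a unital completely bicontractive projection can fail to be closed under squares, and their `bicontractive projection problem' asks when it is a subalgebra. For completely bicontractive $P$ they proved that it is one if $A$ has no nonzero nilpotents, or if the closed algebra $D$ generated by $P(A)$ is semiprime \cite[Corollary 4.4]{BN1}. The same holds if $(I-P)(D)$ satisfies a condition on support projections \cite[Theorem 4.9]{BN1}. For merely bicontractive $P$ they settled the case of uniform algebras \cite[Theorem 4.5]{BN1}. The sequel \cite{BN2} and the survey \cite{Brp} drop the word `completely', and then ask for a Jordan subalgebra. They solve the problem when $\|I-2P\|\le 1$, and for bicontractive $P$ under an extra hypothesis. One obstacle is that a unital contractive projection need not be a conditional expectation, even when its range is a subalgebra \cite[Corollary 3.6]{BM}.

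The main goal of this paper is to solve the problem for all semiprime algebras, and so for all semisimple ones, with no matrix norm assumptions and no hypothesis on $D$ or on the kernel. We show that {\em every real positive bicontractive projection on a semiprime approximately unital operator algebra, or Jordan operator algebra, has a Jordan subalgebra as its range}. We also determine what can go wrong for other algebras.

The paper is organized as follows. In Section 2 we show that a fragment of the conditional expectation property holds for every real positive contractive projection: $P(a\circ b^2)=P(a\circ P(b^2))$ for $a\in A$ and $b\in P(A)$. The method is to prove that a certain polynomial map has numerical radius zero. It is close in spirit to the holomorphic projection principle of Stach\'o and Kaup \cite{Sta,Kaup}. Section 3 contains the main result, Theorem \ref{main}. In particular $d=b^2-P(b^2)$ satisfies $dAd=(0)$ and $\|d\|\le\frac12\|b\|^2$ if $P$ is bicontractive, and these elements generate an ideal with cube zero. The sufficient conditions of \cite{BN1} quoted above follow, and extend to merely bicontractive projections. In Section 4 we assume instead that $I-P$ is contractive on real parts, and answer a question left open in \cite[Section 5]{BN1}.

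The last two sections contain converses. In Section 5 we show that the algebraic relations found in \cite[Lemma 4.1]{BN1} characterize unital completely bicontractive projections up to complete isomorphism. In Section 6 we show that in finite dimensions the identities of Sections 2 and 3 characterize unital contractive and bicontractive projections up to renorming. It follows that every finite dimensional unital Jordan algebra is the range of a unital contractive projection on an operator algebra, in the product $P(x\circ y)$. Blecher \cite{Brp} asks whether such a range must be a Jordan operator algebra, and so the answer is no.

We end the introduction with notation and some background; see \cite{BLM,Pau,BW} for more. Scalars are complex. An {\em operator algebra} is a closed subalgebra of some $B(H)$. A {\em Jordan operator algebra} is a closed subspace of $B(H)$ closed under $a\circ b=\frac12(ab+ba)$. It contains
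\begin{equation}\label{triple}
\tfrac12(abc+cba)=(a\circ b)\circ c+(c\circ b)\circ a-(a\circ c)\circ b
\end{equation}
whenever it contains $a,b,c$. {\em Unital} algebras have an identity of norm $1$. {\em Approximately unital} ones have a contractive (Jordan) approximate identity, or equivalently a unital bidual. We call $A$ {\em semiprime} if $dAd=(0)$ implies $d=0$. For approximately unital operator algebras this says that there is no nonzero ideal with square zero; for Jordan algebras it is usually called nondegeneracy.

A linear map is {\em real positive} if it preserves the condition $\re a\ge 0$, where $\re a=\frac12(a+a^*)$. Unital contractions are real positive. Conversely, a real positive contractive projection on an approximately unital Jordan operator algebra extends to a unital contractive projection on the unitization \cite[Theorem 2.3]{BN2}.

Given a projection $P$ on $A$ we always write
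$$Q=I-P,\qquad B=P(A),\qquad C=\Ker P,\qquad x\bullet y=P(x\circ y)\quad (x,y\in B).$$
If $A$ is a unital associative algebra we also put
$$L=\{d\in A: P(Ad)=(0)\},\qquad R=\{d\in A:P(dA)=(0)\},\qquad N=L\cap R .$$
Thus $L$ is a left ideal, $R$ is a right ideal, and both lie in $C$.

We will use the following consequence of Harris' estimate for the numerical radius \cite{Har}. Let $F:X\to X$ be a continuous homogeneous polynomial on a complex Banach space. If $f(F(x))=0$ whenever $x\in X$, $f\in X^*$ and $\|x\|=\|f\|=f(x)=1$, then $F=0$. We also recall that a norm one functional on a subspace of a unital $C^*$-algebra has the form $\langle\pi(\cdot)\xi,\eta\rangle$, for a unital $*$-representation $\pi$ and unit vectors $\xi,\eta$. If it takes the value $1$ at a contraction $x$, then $\pi(x)\xi=\eta$ and $\pi(x)^*\eta=\xi$.

\section{Identities for contractive projections}

A unital contraction need not have a Stinespring dilation. However it has one along the powers of a single element, as is well known.

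\begin{lemma}\label{dil}
Let $A$ be a unital Jordan operator algebra, let $T:A\to B(H)$ be a unital contraction, and let $b\in A$ with $\|b\|\le 1$. There are a unitary $U$ and an isometry $V$ with $T(b^k)=V^*U^kV$ for all $k\ge 0$.
\end{lemma}

\begin{proof}
By von Neumann's inequality $p\mapsto T(p(b))$ is a unital contraction on the polynomials in $C(\Tdb)$. It therefore extends to a positive map on $C(\Tdb)$. This map is completely positive, so Stinespring's theorem applies (see \cite[Chapters 2--4]{Pau}).
\end{proof}

\begin{proposition}\label{key}
Let $P$ be a real positive contractive projection on an approximately unital Jordan operator algebra $A$. Let $a\in A$, $b\in B$ and $k\ge1$, and write $b_k=P(b^k)$. Then
\begin{equation}\label{jkey}
P(ab_kb+bb_ka)=2P(a\circ b_{k+1}).
\end{equation}
If $A$ is an operator algebra, then $P(ab_kb)=P(ab_{k+1})$ and $P(bb_ka)=P(b_{k+1}a)$.
\end{proposition}

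\begin{proof}
By unitizing we may assume that $A$ and $P$ are unital. Fix $a$ and $k$. Then
$$F(b)=P\big(a(b_{k+1}-b_kb)+(b_{k+1}-bb_k)a\big)$$
is a continuous homogeneous polynomial from $B$ to $B$. Suppose that $b\in B$, $f\in B^*$ and $\|b\|=\|f\|=f(b)=1$. Since $f\circ P$ has norm $1$, we may write it as $\langle\pi(\cdot)\xi,\eta\rangle$, with $\pi(b)\xi=\eta$ and $\pi(b)^*\eta=\xi$. By Lemma \ref{dil} for the map $\pi\circ P$ we have $\pi(b_j)=V^*U^jV$ for all $j$. Since $b_1=b$ we get $\langle UV\xi,V\eta\rangle=1$, so that $UV\xi=V\eta$. Hence
$$\pi(b_{k+1})\xi=V^*U^kV\eta=\pi(b_kb)\xi,\qquad \pi(b_{k+1})^*\eta=V^*U^{*k}V\xi=\pi(bb_k)^*\eta .$$
Thus $f(F(b))=0$, and $F=0$ by Harris' theorem. If $A$ is associative then the two summands in the definition of $F$ lie in $A$, and the same argument applies to each one separately.
\end{proof}

\begin{theorem}\label{contr}
Let $P$ be a real positive contractive projection on an approximately unital Jordan operator algebra $A$.
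\begin{itemize}
\item[(1)] $P(a\circ(x\circ y))=P(a\circ(x\bullet y))$ for $a\in A$ and $x,y\in B$.
\item[(2)] $(B,\bullet)$ is a Jordan algebra.
\item[(3)] If $A$ is a unital operator algebra and $P(1)=1$, then
\begin{equation}\label{H}
P(b^j)P(b^k)-P(b^{j+k})\in N,\qquad b\in B,\ j,k\ge0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Again we may assume that $A$ and $P$ are unital. Item (1) is the polarization of the case $k=1$ of (\ref{jkey}).

For (2), let $b,y\in B$ and $s=b\bullet b$. By (\ref{triple}) and (1), the case $k=2$ of (\ref{jkey}) reads
$$(y\bullet s)\bullet b+(b\bullet s)\bullet y-(y\bullet b)\bullet s=y\bullet b_3 .$$
Taking $y=1$ gives $b\bullet s=b_3$. Hence $(y\bullet s)\bullet b=(y\bullet b)\bullet s$, which is the Jordan identity.

For (3), write $\equiv$ for congruence modulo $N$. Proposition \ref{key} says that $b_kb-b_{k+1}\in L$ and $bb_k-b_{k+1}\in R$. In particular $b\bullet b_k=b_{k+1}$. Polarizing the case $k=1$ gives $x\circ y\equiv x\bullet y$ for $x,y\in B$, so that $bb_k+b_kb\equiv 2b_{k+1}$. Combining these facts,
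\begin{equation}\label{step}
bb_k\equiv b_kb\equiv b_{k+1}.
\end{equation}
Since $L$ is a left ideal and $R$ is a right ideal, induction gives $b^k\equiv b_k$. Hence $P(b_jb_k)=P(b_jb^k)=P(b^jb^k)=b_{j+k}$, and so $b_j\circ b_k\equiv b_j\bullet b_k=b_{j+k}$.

It remains to see that the commutator $[b_j,b_k]$ is in $N$. By (\ref{step}) we have $[x,x\bullet x]\equiv0$ for all $x\in B$, and therefore
$$[x,y\bullet z]+[y,z\bullet x]+[z,x\bullet y]\equiv0,\qquad x,y,z\in B.$$
Take $(x,y,z)=(b_j,b,b_{k-1})$ and use (\ref{step}). This gives $[b_j,b_k]\equiv[b_{j+1},b_{k-1}]$. Iterating, $[b_j,b_k]\equiv[b_{j+k},1]=0$.
\end{proof}

{\bf Remark.} For a unital completely contractive projection on an operator algebra more is known. By \cite[Theorem 2.5]{BN1} we have $P(P(a)a')=P(P(a)P(a'))=P(aP(a'))$ for $a,a'\in A$. Thus $P(axy)=P(P(a)xy)=P(aP(xy))$ for $x,y\in B$, and similarly on the other side. That is,
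\begin{equation}\label{cbN}
xy-P(xy)\in N,\qquad x,y\in B .
\end{equation}

\section{The bicontractive projection problem for semiprime algebras}

We first reduce to unital maps. Such reductions appear in \cite[Lemma 3.6]{BN1} and \cite{BN2}; we include a proof of the form that we need.

\begin{lemma}\label{red}
Let $P$ be a real positive bicontractive projection on an approximately unital Jordan operator algebra $A$. Then $q=P^{**}(1)$ is an orthogonal projection, and $P^{**}(A^{**})\subset qA^{**}q$. Thus $P^{**}$ restricts to a unital bicontractive projection on $qA^{**}q$, whose range contains $B$.
\end{lemma}

\begin{proof}
The map $P^{**}$ is real positive, being a restriction of the bidual of the unital extension of $P$. Write it as $P$. It is positive on selfadjoint elements, so $0\le q\le1$. Also $P(1-q)=0$. Suppose that $t\in(0,1)$ is in the spectrum of $q$. Choose a continuous $f:[0,1]\to[0,1]$ which vanishes near $1$ and has $f(t)=1$. Then $f(q)$ lies between $0$ and a multiple of $1-q$, so $P(f(q))=0$. Hence $Q(2f(q)-1)=2f(q)-1+q$ has norm at least $1+t$, a contradiction. So $q$ is a projection.

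If $\|a\|\le1$ and $|\zeta|=1$ then $\re(1\pm\zeta a)\ge0$, so that $-q\le\re(\zeta P(a))\le q$. This forces $P(a)=qP(a)q$.
\end{proof}

The first assertion of the next lemma is an instance of the projection principle of \cite{Sta,Kaup}. See \cite[Lemma 4.1]{BN1} for its completely contractive version.

\begin{lemma}\label{alg}
Let $P$ be a unital projection on a unital Jordan operator algebra $A$, with $\|Q\|\le1$.
\begin{itemize}
\item[(1)] $c\circ c'\in B$ for $c,c'\in C$.
\item[(2)] If $P(a\circ d)=0$ for all $a\in A$, then $d\circ C=(0)$, $d^2=0$ and $dAd=(0)$.
\item[(3)] If $A$ is an operator algebra then $NANAN=(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $c\in C$ and $f\in C^*$ with $\|c\|=\|f\|=f(c)=1$, and write $f\circ Q=\langle\pi(\cdot)\xi,\eta\rangle$ as before. Then $\langle\xi,\eta\rangle=f(Q(1))=0$, so that
$$f(Q(c^2))=\langle\pi(c)\xi,\pi(c)^*\eta\rangle=\langle\eta,\xi\rangle=0 .$$
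By Harris' theorem $Q(c^2)=0$ for all $c\in C$. Now polarize.

(2) Taking $a=1$ shows that $d\in C$. If $c\in C$ then $d\circ c$ lies in $B$ by (1), and in $C$ by hypothesis, so it is $0$. In particular $d^2=0$. Since $d\circ a\in C$, we get $dad=2d\circ(d\circ a)-d^2\circ a=0$.

(3) Let $d,d',d''\in N$ and $y,z\in A$. By (2), elements of $N$ anticommute with elements of $C$. Since $yd'\in C$ we have $dyd'=-yd'd=ydd'$. Hence $dyd'zd''=yz\,dd'd''$. Now $d$ anticommutes with $d'$ and with $d''$, so it commutes with $d'd''$. It also anticommutes with $d'd''\in C$. Thus $dd'd''=0$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $P$ be a real positive bicontractive projection on an approximately unital Jordan operator algebra $A$.
\begin{itemize}
\item[(1)] If $b\in P(A)$ and $d=b^2-P(b^2)$, then $d^2=0$, $dAd=(0)$, and $\|d\|\le\frac12\|b\|^2$.
\item[(2)] If $A$ is an operator algebra, then these elements $d$ together generate an ideal with cube zero.
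\item[(3)] If $A$ is semiprime, then $P(A)$ is a Jordan subalgebra of $A$.
\item[(4)] Suppose that $A$ is an operator algebra and that $P$ is completely contractive. Then {\rm (1)} and {\rm (2)} hold for the elements $d=xy-P(xy)$, where $x,y\in P(A)$, with the bound $\|d\|\le\frac12\|x\|\|y\|$. If $A$ is also semiprime, then $P(A)$ is a subalgebra and $P$ is a $P(A)$-bimodule map.
\end{itemize}
\end{theorem}

\begin{proof}
All the elements $d$ lie in $qA^{**}q$, where $q$ is as in Lemma \ref{red}, so that $dad'=d(qaq)d'$ for any two of them. Hence it suffices to prove the assertions about these elements when $A$ and $P$ are unital.

In that case Theorem \ref{contr} (1) shows that $d=b^2-P(b^2)$ satisfies the hypothesis of Lemma \ref{alg} (2). So $d^2=0$ and $dAd=(0)$. For the norm estimate suppose that $\|b\|\le1$. By Lemma \ref{dil} we have $b=V^*UV$ and $P(b^2)=V^*U^2V$. Therefore
$$2b^2-P(b^2)=V^*U(2VV^*-I)UV$$
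is a contraction. Its image under $Q$ is $2d$. This proves (1), and (3) follows. If $A$ is associative then $d\in N$ by (\ref{H}), so (2) follows from Lemma \ref{alg} (3).

In (4) we have $xy-P(xy)\in N$ by (\ref{cbN}), so Lemma \ref{alg} applies again. By the theorems of Arveson and Stinespring, $P=V^*\pi(\cdot)V$ for an isometry $V$ and a $*$-representation $\pi$. Thus $2xy-P(xy)=V^*\pi(x)(2VV^*-I)\pi(y)V$, and applying $Q$ gives the bound. So $P(A)$ is a subalgebra if $A$ is semiprime. Since $P^{**}(1)$ is a projection, the bimodule property then follows from \cite[Proposition 2.7 and Theorem 2.5]{BN1}.
\end{proof}

The next result contains \cite[Theorem 4.9]{BN1}, and the part of \cite[Corollary 4.4]{BN1} which concerns $D$.

\begin{corollary}\label{supp}
Let $P$ be a unital bicontractive projection on a unital operator algebra $A$ in a von Neumann algebra $M\subset B(H)$. Let $D$ be the closed algebra generated by $B$. Let $J$ be the closed ideal of $D$ generated by the elements $b^2-P(b^2)$ for $b\in B$ (resp.\ by the elements $xy-P(xy)$ for $x,y\in B$, if $P$ is completely contractive). Suppose that $D$ is semiprime, or that $JB^*\subset\overline{MJ}^{w*}$, or that $B^*J\subset\overline{JM}^{w*}$, where $B^*$ is the set of adjoints. Then $B$ is a Jordan subalgebra (resp.\ a subalgebra).
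\end{corollary}

\begin{proof}
We must show that $J=(0)$. By Theorem \ref{main} we have $J^3=(0)$, which settles the first case. In the second case the common kernel $H_0$ of $J$ is invariant under $B^*$. So $H_0^\perp$ is invariant under $D$, and $JH=JH_0^\perp\subset H_0^\perp$. If $J\ne(0)$, then the last nonzero power of $J$ maps $H$ into $H_0\cap H_0^\perp$, which is absurd. The third case follows by taking adjoints.
\end{proof}

{\bf Remark.} In the completely contractive case $J$ is the space $Q(D)$ used in \cite{BN1}. Indeed $Q(D)=C\cap D$ is an ideal of $D$ by \cite[Corollary 2.11]{BN1}, so it contains $J$. Then $B+J$ is a closed subalgebra, and so equals $D$.

\begin{example}\label{half}
The constant $\frac12$ is best possible, even for completely bicontractive projections. We adjust a parameter in \cite[Example 4.6]{BN1}. Let $J_n$ be the nilpotent $n\times n$ Jordan block, let $x=J_3\oplus\sqrt2J_2\in M_5$, and let $A={\rm Span}\{1,x,x^2\}$. Let $P$ fix $1$ and $x$, and annihilate $x^2=E_{13}$. Then $Q(a)=E_{11}aE_{33}$, so $Q$ is completely contractive. Define an isometry $V:\Cdb^3\to\Cdb^2\otimes\Cdb^2$ by
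$$Ve_1=e_1\otimes e_1,\qquad Ve_2=\tfrac{1}{\sqrt2}(e_1\otimes e_2+e_2\otimes e_1),\qquad Ve_3=e_2\otimes e_2 .$$
Then $V^*(\sqrt2J_2\otimes I)V=J_3$. So $P(a)=V^*(a'\otimes I)V\oplus a'$, where $a'$ is the $M_2$ summand of $a$, and $P$ is completely contractive. Finally $\|x\|^2=2$ and $\|x^2-P(x^2)\|=1$.
\end{example}

\section{A condition on real parts}

Section 5 of \cite{BN1} studies unital completely contractive projections for which $Q$ is contractive on real parts, that is,
\begin{equation}\label{rep}
\|\re Q(a)\|\le\|\re a\|,\qquad a\in A.
\end{equation}
It is shown there that if $A$ is an algebra of matrices then the elements of $Q(D)$ are nilpotent, so that $B$ is a subalgebra if $D$ is semisimple \cite[Theorem 5.6]{BN1}. For general $A$ it is left open whether these elements are quasi-regular. In fact they have square zero.

\begin{lemma}\label{liou}
Let $P$ be a unital contractive projection on a unital operator algebra, satisfying {\rm (\ref{rep})}. If $x^k\in C$ for all $k\ge1$, then $x^2=0$.
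\end{lemma}

\begin{proof}
If $c\in C$ and $t$ is real, then $\|\re c\|=\|\re Q(c-t1)\|\le\|\re c-t1\|$. Hence the largest and smallest points of the spectrum of $\re c$ have sum $0$, as in \cite[Lemma 5.1]{BN1}.

Let $E\subset C$ be the closed algebra generated by $x$. The Cayley transform $y\mapsto y(1-y)^{-1}$ maps the open unit ball of $E$ onto the set of $c\in E$ for which $\re c+\frac12$ is positive and invertible. Its inverse is $c\mapsto c(1+c)^{-1}$. By the last paragraph this set is invariant under $c\mapsto-c$. So if $y\in E$ and $\|y\|<1$, then $1-y(1-y)^{-1}=(1-2y)(1-y)^{-1}$ is invertible, and $\|y(1-2y)^{-1}\|<1$.

Replacing $y$ by its rotations, we see that $y_\mu=y(1-\mu y)^{-1}$ exists and lies in the open unit ball of $E$ whenever $|\mu|=2$. We have $(y_\mu)_\nu=y_{\mu+\nu}$, and every complex number is a finite sum of numbers of modulus $2$. So $\mu\mapsto y_\mu$ is a bounded entire function. By Liouville's theorem its derivative $y^2$ at $0$ vanishes.
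\end{proof}

\begin{theorem}\label{real}
Let $P$ be a unital contractive projection on a unital operator algebra $A$, satisfying {\rm (\ref{rep})}. If $A$ is semiprime then $B$ is a Jordan subalgebra. Suppose that $P$ is completely contractive, and let $D$ be the closed algebra generated by $B$. Then every element of $Q(D)$ has square zero, and $B$ is a subalgebra if either $A$ or $D$ is semiprime.
\end{theorem}

\begin{proof}
If $d\in N$ then the left ideal $Ad$ lies in $C$, so $(ad)^2=0$ for all $a\in A$ by Lemma \ref{liou}. Using this for $1$, $a$ and $1+a$ gives $dad=0$. So $N=(0)$ if $A$ is semiprime, and we may apply (\ref{H}) or (\ref{cbN}). If $P$ is completely contractive then $Q(D)$ is an ideal of $D$ contained in $C$, by \cite[Corollary 2.11]{BN1}. The same argument shows that $d^2=0$ and $dDd=(0)$ for $d\in Q(D)$.
\end{proof}

\section{A converse for completely bicontractive projections}

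By \cite[Lemma 4.1]{BN1}, a unital completely bicontractive projection on an operator algebra satisfies
\begin{equation}\label{rel}
C^2\subset B,\qquad BC+CB\subset C.
\end{equation}
We show that there are no further restrictions, up to complete isomorphism. The tool is a minimal dilation.

\begin{lemma}\label{real1}
Let $A$ be a unital operator algebra and let $T:A\to B(H)$ be unital and completely bounded. There is a completely bounded unital homomorphism $\sigma:A\to B(H\oplus H')$, whose $1$-$1$ corner is $T$, with the following property. If $T(xcy)=T(x)T(c)T(y)$ for all $x,y\in A$, then $\sigma(c)=T(c)\oplus0$.
\end{lemma}

\begin{proof}
By \cite[Theorems 8.2 and 8.4]{Pau} we have $T=V^*\pi(\cdot)W$, for bounded operators $V,W$ and a completely contractive unital homomorphism $\pi$. Let $K_1$ be the closed span of $\pi(A)WH$, and let $K_0=\{k\in K_1:V^*\pi(A)k=(0)\}$. Passing to the induced representation on $K_1/K_0$, we may assume that $K_1$ is the whole space and that $K_0=(0)$. For $c$ as in the statement,
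$$V^*\pi(x)\big(\pi(c)-WT(c)V^*\big)\pi(y)W=0,\qquad x,y\in A,$$
and so $\pi(c)=WT(c)V^*$. Since $V^*W=I$, the map $(h,k)\mapsto Wh+k$ is an isomorphism from $H\oplus\Ker V^*$ onto $K_1$. Let $\sigma$ be $\pi$ transported by this isomorphism.
\end{proof}

\begin{theorem}\label{cbconv}
Let $P$ be a completely bounded unital projection on a unital operator algebra $A$. Then {\rm (\ref{rel})} holds if and only if there is a unital algebra isomorphism from $A$ onto a unital operator algebra, completely bounded in both directions, which carries $P$ to a completely bicontractive projection.
\end{theorem}

\begin{proof}
Necessity was recalled above. Assume (\ref{rel}). Then $N=\{d\in C:dC=Cd=(0)\}$, and this is an ideal of $A$. Put $\omega(x,y)=Q(P(x)P(y))$. If $x,y\in B$ and $c\in C$, then $\omega(x,y)c=x(yc)-P(xy)c$ lies in both $C$ and $C^2\subset B$, so it is $0$. Similarly $c\,\omega(x,y)=0$. Thus $\omega$ takes values in $N$. If $\theta=P-Q$ then $\theta(xy)=\theta(x)\theta(y)-2\omega(x,y)$ for $x,y\in A$.

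Define $x*y=xy-\omega(x,y)$. If $x,y,z\in B$, then $(x*y)*z$ and $x*(y*z)$ both equal $P(xyz)$. If each of $x,y,z$ lies in $B$ or $C$, and at least one lies in $C$, then both equal $xyz$. So $*$ is an associative completely bounded product with identity $1$, and $\theta$ is an automorphism of $(A,*)$.

By Blecher's theorem \cite[Theorem 5.2.1]{BLM}, an operator space with a completely bounded associative product is completely isomorphic to an operator algebra. Let $T_0$ be such a representation of $(A,*)$. We may take it to be unital by restricting to the range of $T_0(1)$. Let $T=T_0\oplus T_0\theta$. Since $T\theta$ is unitarily equivalent to $T$, we have $\|TQ(a)\|\le\|T(a)\|$. Here and below, norm inequalities hold for all matrices $a$ over $A$.

Apply Lemma \ref{real1} to $T$, viewed as a map on $A$ with its original product. We obtain a representation $\sigma$ of $A$. Since $xcy=x*c*y$ for $c\in C$, we have $\sigma=T\oplus0$ on $C$. Hence
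$$\|\sigma Q(a)\|=\|TQ(a)\|\le\|T(a)\|\le\|\sigma(a)\|.$$
Apply the lemma again, to $\sigma P$. We obtain a representation $\rho$ with $\|\sigma P(a)\|\le\|\rho(a)\|$. Also $\rho(N)=(0)$, because $P(ANA)=(0)$. So $\rho\theta$ is a homomorphism.

The representation $\sigma\oplus\rho\oplus\rho\theta$ is a complete isomorphism onto its range, since $T$ is a corner of it. The seminorms $\max\{\|\rho(a)\|,\|\rho\theta(a)\|\}$ are $\theta$-invariant, so neither $P$ nor $Q$ increases them. Together with the inequalities for $\sigma P$ and $\sigma Q$, this shows that $P$ and $Q$ are completely contractive in the new norms.
\end{proof}

{\bf Remarks.} 1) Relations (\ref{rel}) hold whenever $C$ is an ideal with square zero. So semiprimeness cannot be replaced in Theorem \ref{main} by a weaker property which passes to direct sums and is invariant under isomorphism, at least in finite dimensions. Indeed let $A$ be finite dimensional and unital, with a nonzero square-zero ideal $J$. Choose $0\ne d\in J$, and a complement $B_1$ of $J$ containing $1$. On $A\oplus\Cdb^2$, project along $J$ onto $\{(y+(s-t)d,s,t):y\in B_1,\ s,t\in\Cdb\}$. This range contains $(d,1,0)$ but not its square.

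\medskip

2) At the end of \cite[Section 4]{BN1} two further conditions are proposed for projections whose range generates $A$: that $C$ be a maximal ideal, or that it contain the radical. Even together they do not make $B$ a Jordan subalgebra. Take $A=M_2\otimes\Cdb[t]/(t^2)$, $C=M_2t$, and $B=\{x+(x-\tau(x)1)t:x\in M_2\}$, with $\tau$ the normalized trace. If $\tau(x)=0$ and $x^2=1$, then $(x+xt)^2=1+2t\notin B$. So the algebra generated by $B$ contains $t$, and equals $A$.

\begin{example}
The hypothesis $\|I-P\|\le1$ in Theorem \ref{main} cannot be relaxed to $\|I-P\|_{\rm cb}\le1+\eps$. On the semisimple algebra $\Cdb^3$ let $P(a)=(a_1,a_2,\frac12(a_1+a_2))$, whose range is not closed under squares. For $t>0$ consider the representation
$$\sigma(a)=\begin{bmatrix}a_3&t(a_3-a_1)&t(a_3-a_2)\\0&a_1&0\\0&0&a_2\end{bmatrix}.$$
Lemma \ref{real1} for $\sigma P$ gives a representation $\rho$ which vanishes on the ideal $C$. In the representation $\sigma\oplus\rho$ the map $P$ is completely contractive. The functional $\sqrt2\,t\,(a_3-\frac12(a_1+a_2))$ is a coefficient of $\sigma$ at unit vectors, and $\|\sigma(0,0,1)\|^2=1+2t^2$. So $\|Q\|^2_{\rm cb}\le1+1/(2t^2)$.
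\end{example}

\begin{example}
If $A$ is semiprime and $P$ is unital and completely bicontractive, then $\theta=2P-I$ is an automorphism, by Theorem \ref{main} and (\ref{rel}). Unlike in the uniform algebra case, it need not be isometric. Norm $\Cdb^3$ by $\rho\oplus\sigma$, where
$$\rho(a)=\begin{bmatrix}a_1&0&a_1-a_3\\0&a_2&a_2-a_3\\0&0&a_3\end{bmatrix},\qquad \sigma(a)=\begin{bmatrix}a_1&\sqrt2(a_1-a_3)\\0&a_3\end{bmatrix},$$
and let $\theta$ interchange $a_1$ and $a_2$. Then $\rho\theta$ is unitarily equivalent to $\rho$, and $\sigma P$ is a compression of $\rho$. The element $(1,-1,0)$, which spans $C$, has norm $\sqrt3$ in both representations. So $P$ is completely bicontractive. However $\|(1,0,0)\|=\sqrt3$, while $\|(0,1,0)\|=\sqrt2$.
\end{example}

\section{Finite dimensional algebras and exceptional ranges}

We now show that in finite dimensions (\ref{H}) and Lemma \ref{alg} (1) are the only algebraic constraints on contractive and bicontractive projections. Until the end of the proof of Theorem \ref{fd}, $A$ is a finite dimensional unital associative algebra, with a fixed auxiliary inner product $(\cdot|\cdot)$ and corresponding norm $|\cdot|$. We write $\eta\xi^*$ for the operator $\langle\cdot,\xi\rangle\eta$. The first lemma builds a representation in which a given functional is the dominant matrix entry.

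\begin{lemma}\label{big}
Let $\varphi\in A^*$ and $u\in A$ satisfy $\varphi(1)=\varphi(u^2)=0$ and $\varphi(u)=1$, and let $0<\eps\le1$. There are a unital homomorphism $\pi:A\to B(H)$ and orthonormal vectors $\xi,\eta\in H$ such that:
\begin{itemize}
\item[(1)] $\pi(a)=\eps^{-1}\varphi(a)\,\eta\xi^*+E(a)$, with $\langle E(a)\xi,\eta\rangle=0$ and $\|E(a)\|\le M\eps^{-1/2}|a|$;
\item[(2)] $\pi(\eps u)\xi=\eta$ and $\pi(\eps u)^*\eta=\xi$;
\item[(3)] $\pi(d)\xi=\pi(d)^*\eta=0$ whenever $\varphi(Ad)=\varphi(dA)=(0)$.
\end{itemize}
Here $M$ depends only on $(A,|\cdot|)$ and on bounds for $|u|$ and $\|\varphi\|$.
\end{lemma}

\begin{proof}
Let $H=A/\{d:\varphi(Ad)=(0)\}$, with the quotient norm $|\cdot|$, and let $\pi$ be left multiplication. Put $e_1=[1]$, $e_2=[u]$, $f_1([a])=\varphi(ua)$ and $f_2([a])=\varphi(a)$. Then $f_i(e_j)=\delta_{ij}$. Write $v=f_1(v)e_1+v_0+f_2(v)e_2$, and give $H$ the Hilbert norm
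$$\|v\|^2=\eps|f_1(v)|^2+|v_0|^2+\eps^{-1}|f_2(v)|^2 .$$
Set $\xi=\eps^{-1/2}e_1$ and $\eta=\eps^{1/2}e_2$, so that $\langle v,\xi\rangle=\eps^{1/2}f_1(v)$ and $\langle v,\eta\rangle=\eps^{-1/2}f_2(v)$. Items (2) and (3) follow at once.

Consider $\pi(a)$ as a $3\times3$ block matrix. For $\eps=1$ each block is bounded by a constant times $|a|$, with the stated uniformity. Rescaling multiplies the block from $\Cdb e_1$ to $\Cdb e_2$, which is $\varphi(a)$, by $\eps^{-1}$. It multiplies every other block by at most $\eps^{-1/2}$. This gives (1).
\end{proof}

\begin{lemma}\label{two}
Let $T=\tau\,\eta\xi^*+E$, where $\xi,\eta$ are unit vectors and $\langle E\xi,\eta\rangle=0$. Suppose that $|\tau|\le1-s^2/4$, that $\|E\|\le1/4$, and that $\|E\xi\|$ and $\|E^*\eta\|$ are at most $s/4$. Then $\|T\|\le1$.
\end{lemma}

\begin{proof}
View $T$ as a map $\Cdb\xi\oplus\xi^\perp\to\Cdb\eta\oplus\eta^\perp$. Its norm is at most that of the symmetric matrix $X$ with rows $(1-s^2/4,\ s/4)$ and $(s/4,\ 1/4)$. The entries of $X$ are nonnegative and $I-X\ge0$, so $\|X\|\le1$.
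\end{proof}

\begin{theorem}\label{fd}
Let $P$ be a unital projection on a finite dimensional unital algebra $A$.
\begin{itemize}
\item[(1)] There is a unital operator algebra norm on $A$ making $P$ contractive if and only if {\rm (\ref{H})} holds.
\item[(2)] There is one making $P$ bicontractive if and only if {\rm (\ref{H})} holds and $c^2\in B$ for all $c\in C$.
\end{itemize}
\end{theorem}

\begin{proof}
Necessity is contained in Theorem \ref{contr} and Lemma \ref{alg}. Assume (\ref{H}). We will specify a set $\mathcal S\subset B$ which meets every ray from $0$. For each nonscalar point of $\mathcal S$ we then build a representation which is contractive on $\mathcal S$, and which norms that point by a functional vanishing on $C$. Below $\eps>0$ is small, and the constants in $O(\cdot)$ depend only on $A$, $P$ and choices made independently of $\eps$. We assume that $B\ne\Cdb1$ until Step 5.

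\smallskip
{\em Step 1: M\"obius maps.} For $b\in B$ let $A_b$ be the algebra generated by the elements $P(b^k)$, $k\ge0$, and let $W_b=A_b\cap C$. By (\ref{H}) and induction, $P(b^{k_1})\cdots P(b^{k_m})$ is congruent to $P(b^{k_1+\dots+k_m})$ both modulo $L$ and modulo $R$. Hence $z-P(z)\in A_b\cap N$ for $z\in A_b$. So $W_b=A_b\cap L=A_b\cap R$ is an ideal of $A_b$, and it lies in $N$. Being finite dimensional, $A_b$ is closed under inverses.

For $|\alpha|\le1$ and $x$ near $0$ put
$$m_\alpha(x)=x(1+\bar\alpha x)^{-1},\qquad g_\alpha(x)=\alpha+(1-|\alpha|^2)m_\alpha(x)=(x+\alpha)(1+\bar\alpha x)^{-1}.$$
The inverse of $m_\alpha$ is $m_{-\alpha}$. For $x\in B$ near $0$ let $h_\alpha(x)=m_{-\alpha}(Pm_\alpha(x))$. Then
\begin{equation}\label{hprop}
Pg_\alpha(x)=g_\alpha(h_\alpha(x)),\qquad h_\alpha(x)-x\in W_x,\qquad \zeta h_\alpha(x)=h_{\zeta\alpha}(\zeta x)\quad(|\zeta|=1).
\end{equation}
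Also $h_\alpha(x)=x+O(|x|^2)$, and the first two derivatives of $h_\alpha$ are bounded near $0$, uniformly in $\alpha$.

\smallskip
{\em Step 2: The set $\mathcal S$.} Let $B_0$ be the orthogonal complement of $1$ in $B$. For $x,y\in B$ put $\langle x,y\rangle_0=(x_0|y_0)$, where $x_0$ is the component of $x$ in $B_0$. Let
$$S=\{u\in B:|u_0|=1,\ \langle P(u^2),u\rangle_0=0\}.$$
Each unit vector $u_0\in B_0$ is the component of exactly one $u\in S$, namely $u=u_0-\frac12\langle P(u_0^2),u_0\rangle_01$. So $S$ is compact and invariant under rotations, and $|v-u|=O(|v_0-u_0|)$ for $u,v\in S$. Define
$$\mathcal S=\{Pg_\alpha(\eps u):|\alpha|\le1,\ u\in S\}.$$

Let $\Sigma$ be the sphere of points $\alpha+ru_0$ in $B$ with $r\ge0$, $|u_0|=1$ and $|\alpha|^2+r^2=1$. The map $\Phi(\alpha+ru_0)=Pg_\alpha(\eps u)$ is continuous on $\Sigma$, and it fixes the points with $r=0$. If $r>0$ then
$$\langle\Phi(\alpha+ru_0),u_0\rangle_0=r^2(\eps+O(\eps^2))$$
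has positive real part. So the straight line homotopy from $\Phi$ to the inclusion avoids $0$. Thus $\Phi$ is not null-homotopic in $B\setminus\{0\}$. The complement of a closed ray is contractible, so $\mathcal S$ meets every ray from $0$.

\smallskip
{\em Step 3: Norming a point of $\mathcal S$.} Fix $|\alpha|<1$ and $u\in S$. Put $b=\eps u$, $w=1+\bar\alpha b$ and $k=Pg_\alpha(b)$. The operator $\Gamma y=P(w^{-1}yw^{-1})$ on $B$ is $I+O(\eps)$. So we may define uniformly bounded functionals by
$$\varphi(a)=\langle\Gamma^{-1}P(w^{-1}aw^{-1}),u\rangle_0,\qquad a\in A.$$
On $B$ we have $\varphi=\langle\cdot,u\rangle_0$. Since $W_b\subset N$ is an ideal of $A_b$, we have $\varphi(AW_b)=\varphi(W_bA)=(0)$. Hence $\varphi(1)=0$, $\varphi(u)=1$, and $\varphi(u^2)=\varphi(P(u^2))=0$. Let $\pi=\pi_{\alpha,u}$, $\xi$, $\eta$ and $E$ be given by Lemma \ref{big}.

The vectors $\pi(w)\xi=\xi+\bar\alpha\eta$ and $\pi(w)^*\eta=\eta+\alpha\xi$ both have norm $(1+|\alpha|^2)^{1/2}$. So the functional
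$$\psi(a)=\frac{\langle\pi(waw)\xi,\eta\rangle}{1+|\alpha|^2}=\frac{\langle\Gamma^{-1}P(a),u\rangle_0}{\eps(1+|\alpha|^2)}$$
satisfies $|\psi(a)|\le\|\pi(a)\|$ and $\psi\circ P=\psi$. Moreover
$$\psi(k)=\psi(g_\alpha(b))=\frac{\langle\pi(b+\alpha)\xi,\eta+\alpha\xi\rangle}{1+|\alpha|^2}=1 .$$

\smallskip
{\em Step 4: $\pi$ is contractive on $\mathcal S$.} The maps $g_\beta$ take Hilbert space contractions to contractions. By (\ref{hprop}) it therefore suffices to show that $\|\pi(z)\|\le1$, where $z=h_\beta(\eps v)$ with $|\beta|<1$ and $v\in S$. After rotating $z$, we may assume that $t=\langle v,u\rangle_0\ge0$. Put $s=|v_0-u_0|$, so that $t=1-s^2/2$.

Let $z_1=h_\beta(b)$. Since $z_1-b\in W_b$, Lemma \ref{big} gives $\varphi(z_1)=\eps$ and $E(z_1)\xi=E(z_1)^*\eta=0$. We have $|z|=O(\eps)$ and $|z-z_1|=O(\eps s)$. Hence
\begin{equation}\label{Eest}
\|E(z)\|=O(\eps^{1/2}),\qquad \|E(z)\xi\|+\|E(z)^*\eta\|=O(\eps^{1/2}s).
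\end{equation}

Next we estimate $\varphi(z)$. For $x\in B$ near $0$ we have $m_\alpha(h_\beta(x))-m_\alpha(x)\in W_x$, so that $Pm_\alpha(h_\beta(x))=Pm_\alpha(x)$. Differentiate this at $b$ in a direction $y\in B$. With $y'=h_\beta'(b)y$ and $w_1=1+\bar\alpha z_1$, we get
$$P(w_1^{-1}y'w_1^{-1})=P(w^{-1}yw^{-1}).$$
Since $w_1^{-1}-w^{-1}\in W_b\subset N$, we may replace $w_1$ by $w$ here. Thus $\varphi(y')=\varphi(y)$. Taylor's formula at $b$ now gives
$$\eps^{-1}\varphi(z)=1+\varphi(v-u)+O(\eps s^2)=1-s^2/2+O(\eps s^2).$$
By this, (\ref{Eest}) and Lemma \ref{two}, we have $\|\pi(z)\|\le1$ if $\eps$ is small.

\smallskip
{\em Step 5: Proof of {\rm (1)}.} Let $\rho$ be a faithful unital representation of $A$, chosen independently of $\eps$. Since $\|\rho(h_\beta(\eps v))\|=O(\eps)$, it too is contractive on $\mathcal S$. The representations $\pi_{\alpha,u}$ have norms $O(\eps^{-1})$. Norm $A$ by their direct sum with $\rho$.

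Suppose that $a\in A$ and that $P(a)$ is not a scalar. By Step 2, $P(a)=\lambda k$ for some $\lambda>0$ and some $k$ as in Step 3. Then
$$\|P(a)\|\le\lambda=\psi(P(a))=\psi(a)\le\|a\| .$$
By continuity $P$ is contractive. If instead $B=\Cdb1$, then we use $\rho$ alone, choosing it by Lemma \ref{real1} so that $P$ is one of its vector states.

\smallskip
{\em Step 6: Proof of {\rm (2)}.} Suppose also that $c^2\in B$ for all $c\in C$, and put $\delta=\eps^{3/2}$. For each $c\in C$ with $|c|=1$, apply Lemma \ref{big} to $c$ and $\varphi_c=(Q(\cdot)|c)$, with $\delta$ in place of $\eps$. Add the resulting representations $\sigma_c$ to the direct sum in Step 5.

If $z=h_\beta(\eps v)$ then $\varphi_c(z)=\varphi_c(z-\eps v)=O(\eps^2)$. So
$$\|\sigma_c(z)\|=O(\delta^{-1}\eps^2+\delta^{-1/2}\eps)=O(\eps^{1/4}).$$
Thus $\sigma_c$ is contractive on $\mathcal S$, and $P$ remains contractive.

Let $c'\in C$ with $|c'|=1$. We claim that $\|\sigma_c(\delta c')\|\le1$. After a rotation we may assume that $\varphi_c(c')=1-s^2/2\ge0$, where $s=|c'-c|$. The error term $E$ of $\sigma_c$ satisfies $E(c)\xi=E(c)^*\eta=0$. So (\ref{Eest}) holds with $\delta c'$ and $\delta$ in place of $z$ and $\eps$, and Lemma \ref{two} proves the claim. In the other representations $\delta c'$ has norm $O(\delta/\eps)=O(\eps^{1/2})$. Hence $\|c'\|\le\delta^{-1}$.

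Finally, if $Q(a)\ne0$ let $c=Q(a)/|Q(a)|$. Then
$$\|Q(a)\|\le\delta^{-1}|Q(a)|=\delta^{-1}\varphi_c(a)\le\|\sigma_c(a)\|\le\|a\|. \qedhere$$
\end{proof}

In finite dimensions this gives an exact converse to Theorem \ref{contr} (2).

\begin{corollary}\label{albert}
Let $J$ be a finite dimensional unital Jordan algebra. There is a unital contractive projection $P$ on a finite dimensional unital operator algebra such that $(B,\bullet)\cong J$. In particular, $(B,\bullet)$ need not be isomorphic, even algebraically, to a Jordan operator algebra.
\end{corollary}

\begin{proof}
Write $x\cdot y=\ell_xy$ for the product of $J$. Let $X=J\oplus{\rm End}(J)$ and $A={\rm End}(X)$. Define $\kappa:J\to A$, $v\in X$ and $e:X\to J$ by
$$\kappa(x)(r,T)=(x\cdot r,\ T\ell_x+\ell_{x\cdot r}-\ell_x\ell_r),\qquad v=(1,I),\qquad e(r,T)=T(1).$$
Then $\kappa(1)=I$, and direct computation gives
\begin{align*}
\kappa(x)v&=(x,\ell_x),&\kappa(x)\kappa(y)v&=(x\cdot y,\ \ell_{x\cdot y}+[\ell_y,\ell_x]),\\
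e\kappa(x)(r,T)&=T(x),&e\kappa(x)\kappa(y)(r,T)&=T(x\cdot y)+[\ell_x,\ell_y]r.
\end{align*}
So $\kappa$ is injective, and $P(a)=\kappa(e(av))$ is a unital projection onto $\kappa(J)$ with $P(\kappa(x)\kappa(y))=\kappa(x\cdot y)$. Thus $(B,\bullet)\cong J$.

In a Jordan algebra the operators $\ell_{x^j}$ and $\ell_{x^k}$ commute. Hence the element $d=\kappa(x^j)\kappa(x^k)-\kappa(x^{j+k})$ satisfies $dv=0$ and $ed=0$, so that $d\in N$. In particular $\kappa(x)^kv=\kappa(x^k)v$ by induction, and so $P(\kappa(x)^k)=\kappa(x^k)$. Therefore (\ref{H}) holds, and Theorem \ref{fd} applies.

For the last assertion take $J$ to be the complexification of the Jordan algebra of hermitian $3\times3$ octonion matrices. By Albert's theorem \cite{Alb} this is not a Jordan subalgebra of any associative algebra.
\end{proof}

\begin{example}
`Cube zero' cannot be improved to `square zero' in Theorem \ref{main} (2). Let $A$ be the unital algebra on two generators $x,y$, subject to the relations that words of length five vanish, and that $ww'=-w'w$ for all words $w,w'$ of length two. Let $P$ be the projection onto ${\rm Span}\{1,x,y\}$ which annihilates the longer words. Then $C$ is an ideal, so (\ref{H}) holds, and every element of $C$ has square zero. So $P$ is bicontractive for some operator algebra norm. However $(x^2-P(x^2))(y^2-P(y^2))=x^2y^2\ne0$.
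\end{example}

{\bf Remarks.} 1) Complete contractivity cannot be omitted from the last assertion of Theorem \ref{main} (4). Theorem \ref{fd} (2) applies to the projection of $\Cdb^3$ onto the subalgebra $\{(s,s,t)\}$ along $(1,-1,1)$, and this is not a module map.

\medskip

2) Theorems \ref{cbconv} and \ref{fd} describe projections up to renorming; they do not classify the norms for which a given projection is bicontractive. We also do not know an infinite dimensional version of Theorem \ref{fd}.

\end{document}
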